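# Can asymptotically safe inflation avoid being eternal?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eternal inflation is usually diagnosed with two local conditions, derived for exactly linear and exactly quadratic potentials. Using them together with simulations, Chojnacki et al. found eternal inflation in particular asymptotically safe models. We show that these conditions are not sufficient, and replace them by optimal ones that hold for arbitrary potentials and any number of fields. The new conditions involve only the power spectrum $\mathcal P$ at one point and a bound on the curvature of the potential nearby. For $|\eta|\le1$ the smallest amplitude that guarantees eternal inflation is $\mathcal P\approx0.29$. In stable $f(R)$ gravity the curvature bound is automatic, and the optimal threshold is $\mathcal P\approx1.04$. It follows that every stable $f(R)$ theory in which inflation can end and $f/R^2$ stays above $125$ has an eternally inflating phase, whatever its ultraviolet behaviour. We also find eternal inflation in two places where it had been ruled out: at sub-Planckian curvature in a logarithmically corrected Starobinsky model, and on the hilltop of the gauge theory in the Veneziano limit.

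## 1 Introduction

Quantum gravity is out of direct experimental reach, so candidate theories are often compared through the cosmologies they allow. In string theory this has led to the proposal that inflation is never eternal [1]. Asymptotic safety points the other way, since a fixed point tends to flatten the inflaton potential. Chojnacki, Krajecka, Kwapisz, Slowik and Strag [2] examined this in an RG-improved Starobinsky model and in a gauge theory in the Veneziano limit, and found eternal inflation in both. They also concluded that it does not occur within the range of the effective theory.

Their analysis rests on simulations and on the conditions of Rudelius [1],
$$
\frac{|V'|}{V^{3/2}}<\frac{\sqrt2}{2\pi},\qquad -\frac{V''}{V}<3, \tag{1.1}
$$
in units $M_{Pl}=1$. The first says $\mathcal P>1/6$ and is exact for a constant slope [3]. The second is exact for a quadratic hilltop (see also [4]).

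The closest later work is by Tomberg and Dimopoulos [5]. They showed that a small Fokker–Planck eigenvalue on a subinterval suffices for eternal inflation, and solved the linear and quadratic cases. They note that a cubic potential already requires numerics. A varying power spectrum has been treated adiabatically [6] and to first order in the tilt [7]. For an infinite plateau the mean duration of inflation is known to diverge [8], while special $f(R)$ models without self-reproduction have been constructed [9]. What is missing is a criterion that assumes neither a shape for the potential nor an infinite plateau.

We obtain such a criterion, prove that its constants are optimal, and use it to treat all stable $f(R)$ theories at once. The tools are classical: Barta's inequality [10], eigenvalue comparison in the manner of Cheng [11, 12], and an averaging argument of Lieb [13]. The extremal potentials, the thresholds and their consequences for gravity are, to our knowledge, new. As in [1, 2], we work with the overdamped Langevin equation, and all theorems are statements about that equation.

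Section 2 derives the conditions. Section 3 tests them on plateau models, Section 4 applies them to asymptotically safe theories, and Section 5 concludes.

## 2 When does inflation become eternal?

### 2.1 Fokker–Planck operator

Define
$$
v=\frac{V}{24\pi^2},\quad S=\frac1v,\quad \epsilon=\frac12\Big(\frac{V'}V\Big)^2,\quad \eta=\frac{V''}V,\quad \mathcal P=\frac v\epsilon .
$$
In e-fold time $N$ the coarse-grained field obeys the Itô equation [14]
$$
d\phi=-\frac{V'}{V}\,dN+\sqrt{2v}\,dW,\qquad\text{with generator}\quad L=v\,e^{-S}\partial_\phi\, e^{S}\partial_\phi . \tag{2.1}
$$
We take $V$ to be $C^1$ with piecewise continuous $V''$. The field moves in an interval $I$ on which $V>0$ and $\epsilon<1$. A finite end of $I$ is an absorbing *exit* if $\epsilon=1$ there and the force points outward. Any other finite end, such as a steep rise or a cutoff of the theory, is a reflecting *wall*.

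Let $\tau$ be the exit time. The mean inflating volume is $e^{3N}\Pr[\tau>N]$. Following [1, 2], inflation is eternal if the decay rate
$$
\Gamma=\limsup_{N\to\infty}\Big(-\frac1N\ln\Pr[\tau>N]\Big)
$$
is below $3$, and is not eternal if $\Gamma>3$.

We measure the field in quantum steps $H/2\pi$ by setting $dx=d\phi/\sqrt{2v}$. Then, exactly,
$$
L=\tfrac12\partial_x^2+a\,\partial_x,\qquad a=\tfrac12\frac{d}{dx}\big(S+\tfrac12\ln S\big), \tag{2.2}
$$
and differentiation gives
$$
|a|=\frac{1+v/2}{\sqrt{\mathcal P}},\qquad a'\equiv\frac{da}{dx}=(3\epsilon-\eta)\Big(1+\frac v2\Big)-\epsilon v . \tag{2.3}
$$
Where $a$ and $\eta$ are of order one, $\epsilon=O(v)$. Up to $O(v)$, conditions (1.1) then read $a^2<6$ and $a'<3$.

For a compact interval $J$, let
$$
\lambda(J)=\min_u\frac{\frac12\int_J u'^2\,m\,dx}{\int_J u^2\,m\,dx},\qquad m=e^{2\int a},
$$
where $u$ vanishes at the ends of $J$ that are not walls. We use two standard facts.

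**(F1)** *For every initial value in $I$, $\Gamma\le\lambda(J)$* (compare [5]). The field reaches the interior of $J$ with positive probability. It then stays in $J$ for a time $N$ with probability at least $e^{-\lambda(J)N}u/\max u$, where $u$ is the ground state. Tunnelling towards $J$ therefore needs no separate treatment.

**(F2)** Call $u$ a *$\lambda$-supersolution* on $J$ if $u>0$ inside $J$, $Lu\le-\lambda u$, and the inward derivative of $u$ at any wall is nonpositive. *Then $\lambda(J)\ge\lambda$*, by Green's identity applied to $u$ and the ground state [10]. *If $J=\bar I$ and $u>0$ up to the ends, then $\Gamma\ge\lambda$*, because $e^{\lambda N}u$ is a supermartingale up to the exit time.

### 2.2 Solvable drifts

Fix $b\ge0$ and $\kappa_1,\kappa_2>0$. We need two model operators $M=\frac12\partial_x^2+A\partial_x$. Let $H_\nu$ be the Hermite function, the solution of $H''-2zH'+2\nu H=0$ that behaves as $(2z)^\nu$ for $z\to+\infty$. For an eigenvalue $\lambda$ of $-M$ put $\nu_i=\lambda/\kappa_i$ and $z_i=b/\sqrt{\kappa_i}$.

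**Case 1. Hilltop slope against a wall.** Take $A=b+\kappa_1x$ on $x\ge0$, with a wall at $0$. The normalizable solution is $e^{-z^2}H_{\nu_1-1}(z)$ with $z=A/\sqrt{\kappa_1}$. Its $z$-derivative is $-e^{-z^2}H_{\nu_1}(z)$, so the eigenvalues solve
$$
H_{\nu_1}(z_1)=0. \tag{2.4}
$$

**Case 2. Inflection point.** Take $A=b+\kappa_1x$ for $x>0$ and $A=b+\kappa_2|x|$ for $x<0$. The normalizable solution on the left is $H_{\nu_2}(A/\sqrt{\kappa_2})$. Matching at $0$ with $H_\nu'=2\nu H_{\nu-1}$ gives
$$
H_{\nu_1}(z_1)H_{\nu_2}(z_2)=2\sqrt{\nu_1\nu_2}\;H_{\nu_1-1}(z_1)H_{\nu_2-1}(z_2). \tag{2.5}
$$

Write $\Lambda(b;\kappa_1,\kappa_2)$ for the lowest eigenvalue, with $\kappa_2=\infty$ denoting Case 1. Write $\Lambda^{(\rho)}$ for the lowest eigenvalue when a Dirichlet condition is added at $|x|=\rho$. The substitution $\psi=ue^{\int A}$ turns the quadratic form into
$$
q[\psi]=\int\big(\tfrac12\psi'^2+Q\psi^2\big)dx,\qquad Q=\tfrac12(A^2+A'),
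$$
with an extra term $\frac b2\psi(0)^2$ in Case 1. Hence the spectrum is discrete, and $\Lambda$ increases continuously and strictly to infinity with $b$.

The ground state $U$ is decreasing. Indeed $(mU')'=-2\Lambda mU<0$, and $mU'$ vanishes at the left end. The same holds for Case 1 truncated at $\rho$. By (F2) it follows that $\Lambda(b;\kappa_1,\kappa_2)\le\Lambda(b;\kappa_1,\infty)$. Also $\Lambda(0;\kappa_1,\infty)=\kappa_1$, with $U=e^{-\kappa_1x^2}$.

**Lemma.** *In both cases*
$$
\Lambda^{(\rho)}\le\min\Big\{\Lambda,\ \tfrac12(b+\kappa_1\rho)^2+\tfrac12\kappa_1\Big\}+\frac{\pi^2}{2\rho^2}. \tag{2.6}
$$

*Proof.* The second bound follows from the trial function $\psi=\sin(\pi x/\rho)$ on $(0,\rho)$.

For the first, let $\psi$ be the normalized ground state. Let $\chi_y=\sqrt{2/\rho}\,\sin(\pi(x-y)/\rho)$ on $(y,y+\rho)$ and zero elsewhere. Then
$$
\int\|\chi_y\psi\|^2dy=1,\qquad \int q[\chi_y\psi]\,dy=\Lambda+\frac{\pi^2}{2\rho^2}.
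$$
So some $\chi_y\psi$ has Rayleigh quotient at most $\Lambda+\pi^2/2\rho^2$. If $-\rho\le y\le0$, it is supported in $|x|\le\rho$. Otherwise its support lies on one side of the origin, and we translate it until it touches the origin. This does not raise the quotient, since $Q$ increases with $|x|$ on each side. ∎

### 2.3 Sharp conditions

The two solvable drifts are extremal among all potentials.

**Theorem 1.** *Place $x=0$ at any point of $\bar I$.*

*(a) If $[-2\rho,2\rho]\subset I$, $-\kappa_2\le a'\le\kappa_1$ there, and $b=|a(0)|$, then*
$$
\Gamma\le\max\{\kappa_1,\Lambda(b;\kappa_1,\kappa_2)\}+\frac{\pi^2}{2\rho^2}.
$$

*(b) If there is no exit in $|x|\le\rho$, and $\operatorname{sgn}(x)\,a\le b+\kappa_1|x|$ on $I\cap[-\rho,\rho]$, then*
$$
\Gamma\le\Lambda^{(\rho)}(b;\kappa_1,\infty)\le\Lambda(b;\kappa_1,\infty)+\frac{\pi^2}{2\rho^2}.
$$

*(c) Both bounds are optimal up to the term $\pi^2/2\rho^2$. For all parameter values there are potentials that satisfy the hypotheses, have arbitrarily small $V$, and have $\Gamma$ at least as large as the remaining term.*

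*(d) If $I$ is bounded, has an exit, and $|a|\ge b>0$ throughout, then $\Gamma\ge b^2/2$.*

*Proof.* (a) Let $u$ be the Dirichlet ground state on $[-2\rho,2\rho]$, with eigenvalue $\lambda\ge\Gamma$. Since $mu'$ is strictly decreasing, $u$ has a single critical point $x_1$. The reflection $a(x)\to-a(-x)$ preserves the hypotheses.

Suppose $|x_1|\le\rho$, and reflect so that $a(x_1)\le0$. On $[x_1,x_1+\rho]$ we have $u'\le0$ and $a\le A:=\kappa_1(x-x_1)$. Therefore
$$
Mu=Lu+(A-a)u'\le-\lambda u . \tag{2.7}
$$
By (F2) and the Lemma, $\lambda\le\Lambda^{(\rho)}(0;\kappa_1,\infty)\le\kappa_1+\pi^2/2\rho^2$.

Suppose $|x_1|>\rho$, and reflect so that $x_1<-\rho$. On $[-\rho,\rho]$ we have $u'<0$, and the bounds on $a'$ give $a\le A$ with $A$ as in Case 2. So (2.7) holds again, and $\lambda\le\Lambda^{(\rho)}(b;\kappa_1,\kappa_2)$. The Lemma finishes the argument.

(b) Let $U$ be the ground state of Case 1 truncated at $\rho$, and put $u(x)=U(|x|)$. Since $U'\le0$, we have $Lu\ge-\Lambda^{(\rho)}u$. Multiply by $mu$ and integrate over $I\cap[-\rho,\rho]$:
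$$
\tfrac12\int u'^2m\le\Lambda^{(\rho)}\int u^2m+\tfrac12\big[muu'\big].
$$
The boundary terms vanish at $\pm\rho$ and are nonpositive at walls. Now apply (F1).

(c) Any drift $a$ defines a potential: solve $S+\frac12\ln S=\text{const}+2\int a\,dx$ and set $d\phi=\sqrt{2/S}\,dx$. For a large constant, $V$ and $\epsilon$ are small on any given bounded window.

Take $a=A$ on the window, and let $a$ rise steeply outside it until $\epsilon=1$. In Case 1 keep the wall at $0$. Then $I$ is bounded, with a wall on the left and an exit on the right, and $a\ge A$. The decreasing ground state $U$ is a $\Lambda$-supersolution, so $\Gamma\ge\Lambda$.

To reach $\kappa_1$ in (a), take $a=b+\kappa_1x$ on a window that also contains the zero of $a$, and steepen it outside. Then $\exp[-(b+\kappa_1x)^2/\kappa_1]$ is a $\kappa_1$-supersolution.

(d) Orient $x$ so that $a\ge b$. The exit is then on the right, and $e^{-bx}$ is a $(b^2/2)$-supersolution. ∎

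For $\kappa_1<3$ there is a unique $b_c>0$ with $\Lambda(b_c)=3$. It is the largest root of (2.4) or (2.5) at $\lambda=3$. For small $V$ and a window many steps wide, Theorem 1 says:

> $\mathcal P>\mathcal P_c=b_c^{-2}$ at a single point guarantees eternal inflation, and no smaller constant does.

| $\kappa_1$ | $\kappa_2$ | equation for $b_c$ | $\mathcal P_c$ |
|---|---|---|---|
| $\to0$ | any | $b^2=6$ | $1/6$ |
| $1$ | $1$ | $H_3(b)=\sqrt6\,H_2(b)$ | $\approx0.29$ |
| $1$ | $\infty$ | $H_3(b)=0$ | $2/3$ |
| $4/3$ | $\infty$ | $H_{9/4}(\sqrt3\,b/2)=0$ | $\approx1.04$ |
| $3/2$ | $\infty$ | $H_2(\sqrt{2/3}\,b)=0$ | $4/3$ |
| $\to3$ | $\infty$ | $H_1(b/\sqrt3)=0$ | $\to\infty$ |

The first row follows from (2.6) and from $\Lambda\ge b^2/2$, for which $e^{-bx}$ is again a supersolution.

The two conditions (1.1) are thus the end points of one curve, and they do not suffice between those points. For any amplitude $1/6<\mathcal P<0.29$ there is a potential that attains it, has $|\eta|\le1$ across the window, satisfies (1.1) there on an interval, and is not eternal. No condition on higher derivatives is needed once $\mathcal P>\mathcal P_c$.

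### 2.4 Several fields

For $D$ fields on a complete Riemannian field space, $L=v\Delta-v^{-1}\nabla v\cdot\nabla$. We take the inflating region $\Omega$ to be connected with absorbing boundary. Fact (F1) holds with the quotient $\int e^S|\nabla u|^2/\int Se^Su^2$. Let $\Lambda_D^{(\rho)}(b;\kappa)$ be the lowest eigenvalue of $-M_D$, where
$$
M_D=\tfrac12\partial_x^2+\Big(\frac{D-1}{2x}+b+\kappa x\Big)\partial_x,
$$
for functions regular at $0$ and vanishing at $\rho$.

**Theorem 2.** *Let $\Omega$ contain a ball of radius $r_0$ about $\phi_0$ on which $\mathrm{Ric}\ge-k$, $k\ge0$. Let $\bar v$ be the maximum of $v$ on the ball, and set $\sigma=\sqrt{2\bar v}$, $\rho=r_0/\sigma$ and $b=\frac\sigma2|\nabla S(\phi_0)|$. If $\bar v\,(\mathrm{Hess}\,S+k/3)\le\kappa$ on the ball, then*
$$
\Gamma\le\Lambda_D^{(\rho)}(b;\kappa).
$$
*The bound is optimal for all $b,\kappa,\rho$, already in flat field space.*

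*Proof.* Put $x=r/\sigma$ along a radial geodesic, and let $w$ be $e^S$ times the polar volume density. Laplacian comparison gives $\Delta r\le(D-1)/r+kr/3$. With the Hessian bound, this yields
$$
\tfrac12\partial_x\ln w\le\frac{D-1}{2x}+b+\kappa x .
$$
Let $U$ be the decreasing ground state of $M_D$. As in Theorem 1(b), $\frac12\int U'^2w\le\Lambda_D^{(\rho)}\int U^2w$ along each geodesic, up to $\rho$ or the cut locus. Integrating over directions and using $S\ge1/\bar v$ proves the bound.

For optimality, let $\mathcal C\subset\mathbb R^D$ be the cone of half-angle $\theta<\pi/2$ about the $x_1$ axis, with vertex at $0$. On the ball $|x|\le\rho$, which we take as $\Omega$, define
$$
\psi_n=bx_1+\tfrac\kappa2|x|^2-n\,\mathrm{dist}(x,\mathcal C)^2,\qquad S=S_0+2(\psi_n-\min\psi_n),\qquad \phi=\sqrt{2/S_0}\,x .
$$
The hypotheses hold because the squared distance to $\mathcal C$ is convex. As $S_0\to\infty$, $\Gamma$ tends to the Dirichlet eigenvalue $\lambda_n\le\Lambda_D^{(\rho)}$ of the form $\frac12\int|\nabla u|^2d\mu_n$, where $d\mu_n\propto e^{2\psi_n}dx$ is a probability measure.

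Each $\mu_n$ is the uniformly log-concave measure $e^{-|x|^2-2n\,\mathrm{dist}^2}dx$ on the ball, multiplied by a factor whose ratio of extremes is independent of $n$. Such measures satisfy a logarithmic Sobolev inequality with a common constant [15]. The squares of the normalized ground states $u_n$ therefore have bounded entropy and are uniformly integrable. Since $\mu_n(\mathcal C)\to1$, we get $\int_{\mathcal C}u_n^2\,d\mu_n\to1$.

On $\mathcal C$, the ratio of $e^{2\psi_n}$ to $e^{2b|x|+\kappa|x|^2}$ lies between $e^{-2b\rho(1-\cos\theta)}$ and $1$. The one-dimensional Rayleigh inequality along each ray of $\mathcal C$ then gives
$$
\liminf_n\lambda_n\ge e^{-2b\rho(1-\cos\theta)}\Lambda_D^{(\rho)} .
$$
Let $\theta\to0$. ∎

The extremal potential is a narrow valley that widens downhill. For $\rho\to\infty$, the function $U=(1+2bx)e^{-2bx-\kappa x^2}$ satisfies
$$
-\frac{M_DU}{U}=\frac{D(\kappa+2b^2)+2(D+1)\kappa\,bx}{1+2bx}.
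$$
Pairing with the ground state shows that $\Lambda_D^{(\infty)}$ is an average of the right side. So $\Lambda_D^{(\infty)}=D\kappa$ at $b=0$, and $\Lambda_D^{(\infty)}=(D+1)\kappa$ at $b^2=\kappa/2D$. For two fields and $\kappa=1$, the optimal threshold is exactly $\mathcal P_c=4$.

## 3 Plateau models

The Starobinsky and $\alpha$-attractor potentials behave as $V_0(1-Ce^{-q\phi})$ at large field, and $\mathcal P$ increases monotonically with $\phi$. It reaches $1/6$ at
$$
\phi_{EI}\simeq\frac1q\ln\frac{qC}{\sqrt{12v_0}},\qquad v_0=\frac{V_0}{24\pi^2}.
$$
For Starobinsky inflation $q=\sqrt{2/3}$, $C=2$ and $V_0\approx8\times10^{-11}$, so $\phi_{EI}\approx16.7$.

Ref. [2] interprets $\phi_{EI}$ as the smallest initial value that gives eternal inflation. By (F1) there is no such value, although the probability of climbing the plateau from the observable region is extremely small. Instead $\phi_{EI}$ is a threshold for the *cutoff* $\phi_c$, and we can bound its error.

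If $\phi_c<\phi_{EI}$, then $\min|a|>\sqrt6$, and Theorem 1(d) gives $\Gamma>3$.

For the converse in the Starobinsky model, centre the window at $\phi_{EI}+10^{-3}$. There $b^2/2<2.996$, and $a'<2\times10^{-6}$ within $\rho=100$ steps. Theorem 1(b) and (2.6) give $\Gamma<2.998$ whenever $\phi_c\ge\phi_{EI}+10^{-3}$. The critical cutoff is therefore within $10^{-3}M_{Pl}$ of $\phi_{EI}$.

## 4 Eternal inflation in asymptotically safe theories

### 4.1 General $f(R)$ gravity

Consider the action $\frac12\int\sqrt{-g}\,f(R)$ at $R>0$. We call it *stable* if $f'>0$ and $f''>0$. In the Einstein frame
$$
\phi=\sqrt{\tfrac32}\,\ln f',\qquad V=\frac{Rf'-f}{2f'^2},\qquad R=f'\,\big(4V+\sqrt6\,V'\big).
$$
Differentiating the last relation with respect to $f'$ gives the standard identity
$$
V''+\sqrt6\,V'+\tfrac43V=\frac1{3f''}. \tag{4.1}
$$
Conversely, any potential for which the left side is positive defines a stable $f$. Stability thus implies
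$$
V''+\sqrt6\,|V'|+\tfrac43V\ge0 . \tag{4.2}
$$
This inequality also holds for every potential with $\eta\ge-1$. It supplies the curvature bound that Theorem 1 needs.

**Theorem 3.** *Suppose (4.2) holds on $I$.*

*(a) If $V\le10^{-3}$ and $\mathcal P\ge3/2$ at one point, then $\Gamma<2.95$ and inflation is eternal.*

*(b) Let $\mathcal P_*=3/(4z_*^2)\approx1.04$, where $z_*\approx0.848$ is the largest zero of $H_{9/4}$. In (a), the number $3/2$ can be replaced by any $\mathcal P_0>\mathcal P_*$, with conclusion $\Gamma<3$, if $V$ is small enough at that point. It cannot be replaced by any $\mathcal P_0<\mathcal P_*$, even within stable $f(R)$ gravity.*

*Proof.* (a) Put $x=0$ at the given point, where $v^{-1/2}>486$. Since $|dv^{-1/2}/dx|=\sqrt\epsilon\le1$, we have $v^{-1/2}>479$ on $I\cap[-7,7]$.

By (2.3), $\epsilon\le va^2$. By (4.2), $-\eta\le\frac43+\sqrt{12\epsilon}$. Therefore
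$$
a'\le\Big(1+\frac v2\Big)\Big(\frac43+\sqrt{12v}\,|a|+3va^2\Big). \tag{4.3}
$$
The right side is below $\kappa=1.42$ whenever $|a|\le11$.

Set $b=\sqrt{\kappa/2}$, so that $|a(0)|<b$ and $b+7\kappa<11$. Then $\operatorname{sgn}(x)\,a$ cannot reach $b+\kappa|x|$ in $|x|\le7$, because near a first contact it would grow with $|x|$ at a rate $a'<\kappa$. There is no exit in this window either, since an outward drift of at most $11$ means $\epsilon\le121v<1$.

Finally, $b/\sqrt\kappa$ is the largest zero of $H_2$, and the eigenfunction $ze^{-z^2}$ is positive. So $\Lambda(b;\kappa,\infty)=2\kappa$, and Theorem 1(b) gives
$$
\Gamma\le2.84+\frac{\pi^2}{98}<2.95 .
$$

(b) Let $\mathcal P_0>\mathcal P_*$. Choose $b$ with $\mathcal P_0^{-1/2}<b<\mathcal P_*^{-1/2}$, so that $\Lambda(b;\frac43,\infty)<3$. Choose $\kappa>\frac43$ and $\rho$ with $\Lambda(b;\kappa,\infty)+\pi^2/2\rho^2<3$. For small $V$, the right side of (4.3) is below $\kappa$ for $|a|\le b+\kappa\rho+1$, and the argument of (a) applies.

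Let $\mathcal P_0<\mathcal P_*$. Choose $\kappa\in(1,\frac43)$ and $b$ with $b_c(\kappa,\infty)<b<\mathcal P_0^{-1/2}$. Take the potential with $a=b+\kappa x$ for $x\ge0$, cut off at $x=0$, with $x$ increasing towards smaller $\phi$.

This potential has $V'>0$, and (2.3) gives $\eta\ge-\kappa$. The left side of (4.1) is positive, so it comes from a stable $f$. Since $S\sim\kappa x^2$, we have $\epsilon\to\kappa>1$ as $x\to\infty$, so there is an exit. At $x=0$ we have $\mathcal P>\mathcal P_0$, and $V$ can be arbitrarily small. Yet (F2) gives $\Gamma\ge\Lambda(b;\kappa,\infty)>3$. ∎

To express this in RG language, let $c=f/R^2$ be the running $R^2$ coefficient and $\gamma=d\ln c/d\ln R$. The observed amplitude corresponds to $c\sim10^9$ in Starobinsky-like models. Substitution gives the relations of Pastor-Marcos and Afshordi [16], whose $\gamma$ has the opposite sign:
$$
V=\frac{1+\gamma}{2c(2+\gamma)^2}\le\frac1{8c},\qquad
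\epsilon=\frac{\gamma^2}{3(1+\gamma)^2},\qquad
\frac1{\mathcal P}=\frac{16\pi^2c\,\gamma^2(2+\gamma)^2}{(1+\gamma)^3}. \tag{4.4}
$$

**Corollary 1.** *A stable $f(R)$ theory has an eternally inflating phase if, at a single curvature,*
$$
c\ge125\qquad\text{and}\qquad\Big|\frac{d\sqrt c}{d\ln R}\Big|\le\frac1{64}. \tag{4.5}
$$
*In particular, it has one if inflation ends at some $R_e$, and $f$ is stable with $c\ge125$ for all $R\ge R_e$.*

*Proof.* Condition (4.5) gives $V\le10^{-3}$ and $|\gamma|\sqrt c\le1/32$. Then $|\gamma|<0.0028$ and $1/\mathcal P\le16\pi^2\times4.03/1024<2/3$. Theorem 3(a) applies.

For the second statement, $\epsilon=1$ forces $\gamma(R_e)<0$. If (4.5) never held, continuity would give $d\sqrt c/d\ln R<-1/64$ for all $R\ge R_e$. This contradicts $c\ge125$. ∎

The corollary covers fixed points $c\to c_*$ with any critical exponents, limit cycles, and asymptotic freedom ($c\to\infty$), provided the trajectory stays above $c=125$. To avoid eternal inflation, $\sqrt c$ must fall at least linearly in $\ln R$ until $c$ reaches $125$. By Theorem 3(b) and (4.4), the best constant in place of $1/64$ at large $c$ is $(16\pi\sqrt{\mathcal P_*})^{-1}\approx1/51$.

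Similar statements hold when matter fields drive inflation. They require the potential to be bounded, but not to approach a plateau.

**Corollary 2.** *(a) Let $I$ be a half-line that starts at an exit, with (4.2) and $V\le10^{-3}$ on $I$. Then inflation is eternal.*

*(b) For $D$ fields, let $\mathrm{Ric}\ge-k$ and $V_\infty=\sup V<\infty$. Suppose the region $V>V_\infty/2$ lies in $\Omega$, with $\epsilon<1$ and $\mathrm{Hess}\,V\ge-\eta_0V$ there, where $0<D\eta_0<3$. If $V_\infty$ is below a constant depending only on $D,k,\eta_0$, then inflation is eternal.*

*Proof.* (a) Otherwise $\mathcal P<3/2$ everywhere, so $V$ increases monotonically away from the exit. Then $v^{-1/2}$ decreases with $|dv^{-1/2}/d\phi|=(2\mathcal P)^{-1/2}>1/\sqrt3$. A positive function cannot do this on a half-line.

(b) Start at a point with $V$ near $V_\infty$, and follow a geodesic in the gradient direction for a small distance $s$. Since $V\le V_\infty$,
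$$
\frac{|\nabla V|}{V_\infty}\le\frac{1-V/V_\infty}{s}+\frac{\eta_0s}2 .
$$
So $\epsilon\to0$ uniformly as $V/V_\infty\to1$, and we can choose $\phi_0$ with $b$ arbitrarily small.

At fixed $\rho$ and small $V_\infty$, the ball of Theorem 2 is small, and $V/V_\infty$ is close to $1$ on it. Since $\mathrm{Hess}\,S\le(4\epsilon+\eta_0)S$, we may take $\kappa$ close to $\eta_0$. The bound approaches $\Lambda_D^{(\rho)}(0;\eta_0)$, which is below $3$ for large $\rho$. ∎

### 4.2 Logarithmic corrections to the Starobinsky model

The effective theory considered in [2] is [17]
$$
f=R+gR^2,\qquad g=\frac{g_0}{\ell},\qquad \ell=1+B\ln\frac R{\mu^2}>0 .
$$
The outcome depends on the sign of $B$. Dots denote $d/d\ln R$.

**Case $B\le0$.** Here $\dot g\ge0$ and $\ddot g\ge0$, so $f$ is stable. Let $R_1$ be a curvature in the observable stage, where $g_1=g(R_1)\sim10^9$, $g_1R_1\ge1$ and $\dot c<0$.

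Since $c=g+1/R$, we have $\dot c\ge-1/R$. Hence $\gamma\ge-1/2$ above $R_1$, and inflation continues there. At $R_2=32/\sqrt{g_1}$ we have $\dot c\ge-\sqrt c/32$. By continuity, (4.5) holds somewhere in $[R_1,R_2]$.

Inflation is therefore eternal even if the theory is cut off at $R_2\approx10^{-3}M_{Pl}^2$, and the Einstein-frame energy density stays below about $10^{-10}M_{Pl}^4$. This contradicts the conclusion of [2] when the range of the effective theory is measured by curvature or energy density. The Einstein-frame field is trans-Planckian, but that is already so in the observable stage.

**Case $0<B\le2\ell$.** Now $\gamma<0$, and (4.4) gives
$$
\frac1{\mathcal P}\ge\frac{64\pi^2\dot c^2}{c}\ge\frac{64\pi^2gB^2}{\ell^2}.
$$
By Theorem 1(d), inflation is not eternal if the right side exceeds $6$ up to the cutoff. For $g\sim10^9$ this means $B/\ell\gtrsim3\times10^{-6}$. For this sign the conclusion of [2] stands.

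### 4.3 RG-improved Starobinsky inflation

RG improvement near the fixed point gives $f=c_*R^2$ plus lower powers of $R$, among them $R^{2-\theta_3/2}$ [18]. Ref. [2] studied $\theta_3=1$, with a plateau $1/(8c_*)\approx2\times10^{-10}$.

For every $\theta_3>0$ and any coefficients of the lower powers, $f$ is stable at large $R$, with $c\to c_*$ and $\gamma\to0$. So (4.5) holds from some finite curvature on, and the whole family has an eternally inflating phase.

### 4.4 Gauge theory in the Veneziano limit

In terms of the Jordan-frame scalar $h$, the potential is [2, 19]
$$
V=\frac{\lambda_*h^4}{4N_F^2(1+\xi h^2)^2}\Big(\frac h{\mu_0}\Big)^{-p},\qquad p=\frac{16\delta}{19}.
$$
We use the values of [2]: $N_F=10$, $\xi=1/6$, $\delta=0.1$ and $\mu_0=10^{-3}$, for which $\lambda_*\approx0.99$. Put $y=\xi h^2$, and let dots denote $d/d\ln h$. Then
$$
G=\frac{\dot V}V=\frac4{1+y}-p,\qquad K=\dot\phi^2=\frac{6y(1+2y)}{(1+y)^2},
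$$
$$
\epsilon=\frac{G^2}{2K},\qquad \eta=\frac1K\Big(G^2+\dot G-\frac{G\dot K}{2K}\Big).
$$

The maximum is at $y=46.5$, that is $h\approx16.7$, where $\sqrt{2v}\approx0.0178$. Within three steps of it, $44.9<y<48.1$. In that range $|G|<0.003$, $|\dot G|<0.171$, $K>11$ and $|\dot K/K|<0.07$, so $a'<0.02$. Theorem 1(b) with $b=0$ and $\rho=3$ gives
$$
\Gamma\le0.02+\frac{\pi^2}{18}<0.6 .
$$

This bound uses only histories that stay near the maximum. The hilltop therefore reproduces itself, as one expects from [4] but contrary to [2]. Each worldline does leave it, but too slowly to compete with the expansion. No tunnelling to the runaway region is required.

By (F1) the bound holds for every initial value in the inflating interval, which contains all $h\ge3$. The lower limit $h=9.2$ obtained in [2] from a finite sample is thus not a true threshold.

## 5 Conclusions

We have determined exactly what the power spectrum at one point, together with a local bound on the curvature of the potential, implies about eternal inflation. In one field the optimal threshold is given by zeros of Hermite functions and interpolates between the two conditions of [1]. With several fields it is set by a narrow widening valley.

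In stable $f(R)$ gravity the curvature bound follows from stability. The evidence of [2] from particular models then becomes a general theorem: an ultraviolet completion of $f(R)$ inflation that keeps $f/R^2\ge125$ always has an eternally inflating phase. A no eternal inflation principle would therefore exclude all such completions, whether asymptotically safe or asymptotically free.

These results concern the Einstein-frame Langevin equation (2.1). When $|\eta|$ is of order one or larger, that equation is only a model, and inertia will shift the numerical thresholds. At a quadratic hilltop the shift favours eternal inflation [5]. We have not included a Weyl-squared term. Trajectories on which $f/R^2$ falls rapidly below $125$ are not covered by Corollary 1, and they are the remaining place to look for an asymptotically safe $f(R)$ model that is not eternal.
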